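\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Universal quadratic forms and midpoints in real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kala's theorem that, for every $M$,
infinitely many real quadratic fields have no universal quadratic form in $M$
variables, classical or not. The fields $\mathbb Q(\sqrt{(k!)^2+1})$ with
$k\geq 25^M$ all have this property.
\end{abstract}

\maketitle

\section{Introduction}

Lagrange's four square theorem provides the first example of a
\textit{universal} quadratic form, i.e., a positive definite form whose values
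include all positive integers. Over a totally real number field one asks instead
for a totally positive form whose values include all totally positive integers.
Maass \cite{Ma} proved that three squares suffice over $\mathbb Q(\sqrt 5)$, and
Kim \cite{Ki} found universal forms in eight variables over infinitely many real
quadratic fields.

No fixed number of variables suffices for all real quadratic fields, however.
Blomer and Kala \cite{BK} showed this for \textit{classical} forms (those with
even cross coefficients), and Kala \cite{Ka1} then removed the parity
restriction. The purpose of this note is to give a very short proof of Kala's
theorem, with explicit fields:

\begin{theorem}\label{main}
Let $M$ be a positive integer. Then infinitely many real quadratic fields have no
totally positive integral universal quadratic form in $M$ variables, classical or
not. In fact, $\mathbb Q(\sqrt{(k!)^2+1})$ is such a field for every integer
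$k\geq 25^M$.
\end{theorem}

The idea is that if two vectors with different values are congruent modulo $2$,
then the midpoint of these values is a sum of two totally positive integers. By
the pigeonhole principle it is therefore enough to find many totally positive
integers none of whose midpoints is such a sum (Proposition \ref{criterion}). A
unit of norm $-1$ supplies them at once (Proposition \ref{midpoints}). The only
fact from algebraic number theory that we need is the description of the integers
of a quadratic field.

Let us compare this with the earlier proofs. The original one \cite{Ka1} produces
pairwise orthogonal vectors. It rests on estimates for the norms of convergents
and on Friesen's theorem about squarefree $D$ for which the continued fraction of
$\sqrt D$ has a prescribed symmetric part. The simplest previous proofs that we
know follow the method of Yatsyna \cite{Ya1}, developed further by Kala and
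Tinkov\'a \cite{KT}; see \cite[Section 5]{Ka2} for an exposition and
\cite{Ol,Ya2} for recent versions. There one finds a totally positive $\delta$ in
the codifferent and shows that many totally positive integers $a$ satisfy
$\operatorname{Tr}(\delta a)=1$, using interlacing polynomials, continued
fractions, or a lattice point count. One then passes from the form $Q$ to the
$\mathbb Z$-lattice with the form $\operatorname{Tr}(\delta Q)$ and quotes a bound
on its number of minimal vectors, such as those given by kissing numbers or by the
classification of root systems.

Our proof is closest to that of \cite[Theorem 5]{Ya1}, where quadratic fields with
a unit of norm $-1$ are already used, and our elements are the ones that the trace
method singles out in such fields. Halving the sum and the difference of congruent
vectors is also an old device, going back to Minkowski and Voronoi; it is the
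classical way to bound the number of minimal vectors of a lattice \cite{Vo}. The
simplification comes from applying it directly to $Q$. This leaves a condition on
elements of the field that can be checked by comparing one coefficient, so that the
codifferent, the auxiliary lattice, and the quoted bounds are no longer needed.
Euclid's argument then gives infinitely many fields, with no appeal to squarefree
values of polynomials, primes in progressions, or the theory of the Pell equation.

The longer arguments do give more. For our fields $\mathbb Q(\sqrt D)$ they bound
the number of variables from below by a constant times $D^{1/4}$, where we obtain
only a constant times $\log D$. They also show that the conclusion of Theorem
\ref{main} holds for almost all real quadratic fields \cite{KYZ} and for infinitely
many totally real fields of each degree $\geq 2$ \cite{Ya2}. Like them, our proof
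applies to lattices that are not free; we record this as Corollary \ref{lattices}.

\section{Universal forms}

Let $K$ be a totally real number field of degree $N$. We write $\mathcal O_K$ for
its ring of integers and $\mathcal O_K^+$ for the set of elements of $\mathcal O_K$
that are \textit{totally positive}, i.e., positive under every real embedding. An
\textit{integral} quadratic form in $M$ variables is a polynomial
$$Q=\sum_{1\leq i\leq j\leq M}a_{ij}x_ix_j,\qquad a_{ij}\in\mathcal O_K,$$
with no condition on the parity of the $a_{ij}$. It is \textit{totally positive} if
$Q(v)\in\mathcal O_K^+$ for all nonzero $v\in\mathcal O_K^M$, and
\textit{universal} if moreover every element of $\mathcal O_K^+$ is such a value.

\begin{prop}\label{criterion}
Assume that there is a set $S\subset\mathcal O_K^+$ with more than $2^{NM}$
elements such that $(a+b)/2$ is not a sum of two elements of $\mathcal O_K^+$ for
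any distinct $a,b\in S$.

Then $K$ has no universal form in $M$ variables.
\end{prop}

\begin{proof}
Suppose that $Q$ is such a form, and choose for each element of $S$ a vector in
$L=\mathcal O_K^M$ that represents it. As $L\simeq\mathbb Z^{NM}$ has only $2^{NM}$
classes modulo $2L$, two of these vectors $v,w$ lie in the same class. Then
$(v+w)/2$ and $(v-w)/2$ belong to $L$, and they are nonzero because
$Q(v)\neq Q(w)$. Thus both terms on the right of the parallelogram law
$$\frac{Q(v)+Q(w)}2=Q\left(\frac{v+w}2\right)+Q\left(\frac{v-w}2\right)$$
lie in $\mathcal O_K^+$, contrary to the assumption on $S$.
\end{proof}

\section{The construction}

Take an integer $k\geq 2$ and write
$$(k!)^2+1=Dm^2$$
with positive integers $D$ and $m$, where $D$ is squarefree. The left-hand side is
not a square and has no prime factor $\leq k$, and so $D>k$. It is also congruent
to $1$ modulo $4$, so that $m$ is odd and $D\equiv 1\pmod 4$. Hence the integers of
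$K=\mathbb Q(\sqrt D)$ are the numbers $(x+y\sqrt D)/2$ with $x,y\in\mathbb Z$ of
the same parity.

Let $a'$ stand for the conjugate of $a\in K$, and put $\varepsilon=k!+m\sqrt D$.
Since $\varepsilon\varepsilon'=-1$, this is a unit with
$\varepsilon>0>\varepsilon'$. Consider the distinct elements
$$a_t=\varepsilon\cdot\frac{t+\sqrt D}2,\qquad t\in\mathbb Z\text{ odd},\quad
|t|<\sqrt D.$$
Both factors lie in $\mathcal O_K$, are positive, and have negative conjugates.
Therefore $a_t\in\mathcal O_K^+$.

\begin{prop}\label{midpoints}
No midpoint $(a_s+a_t)/2$ is a sum of two elements of $\mathcal O_K^+$.
\end{prop}

\begin{proof}
Suppose that $(a_s+a_t)/2=\beta+\gamma$ with $\beta,\gamma\in\mathcal O_K^+$.
Dividing by $\varepsilon$, we get
$$\frac{s+t}4+\frac12\sqrt D=\frac\beta\varepsilon+\frac\gamma\varepsilon.$$
Each term on the right is an element $(x+y\sqrt D)/2$ of $\mathcal O_K$ that is
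positive and has a negative conjugate, which forces $y\geq 1$. So the coefficient
of $\sqrt D$ is at least $1$ on the right, while it is $\frac12$ on the left, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k\geq 25^M$, then $\sqrt D>5^M$, and so the odd $t$ with $|t|\leq 5^M$ give
$5^M+1>2^{2M}$ elements $a_t$. By Propositions \ref{criterion} and
\ref{midpoints}, the field $K=\mathbb Q(\sqrt{(k!)^2+1})$ has no universal form in
$M$ variables. Since $D$ is squarefree and $D>k$, infinitely many distinct fields
arise as $k$ varies.
\end{proof}

Finally, let $(L,Q)$ be a quadratic \textit{$\mathcal O_K$-lattice} of rank $M$,
i.e., a finitely generated $\mathcal O_K$-submodule $L$ that spans an
$M$-dimensional $K$-vector space equipped with a quadratic form $Q$. It is
\textit{integral} if $Q(L)\subset\mathcal O_K$; total positivity and universality
are defined as for forms. Such an $L$ need not be free over $\mathcal O_K$, but it
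is free of rank $2M$ over $\mathbb Z$. This is all that the proof of Proposition
\ref{criterion} uses about $L$, and so the same fields give the lattice version of
the theorem, also first proved in \cite{Ka1}:

\begin{cor}\label{lattices}
Let $M$ be a positive integer. Then infinitely many real quadratic fields $K$ have
no totally positive integral universal $\mathcal O_K$-lattice of rank $M$.
\end{cor}

\end{document}
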